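\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\lb}{\mathopen{[\![}}
\newcommand{\rb}{\mathclose{]\!]}}
\newcommand{\GJ}{\mathcal{J}}
\newcommand{\GL}{\mathcal{L}}
\newcommand{\GR}{\mathcal{R}}

\title{Completeness Theorems for Rational Languages of\\ Transfinite and Scattered Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A scattered word is a word whose positions form a countable linear order containing no copy of the rationals. A term $t$ in the operations $0,1,+,\cdot,{}^*,{}^{\omega},{}^{-\omega},{}^{\sharp},{}^{-\sharp},\diamond$ of Bruy\`ere and Carton defines a set $\lb t\rb$ of such words, and the sets so obtained are exactly those accepted by finite automata. We give a complete axiomatisation of the identities between these terms. It consists of the Kleene algebra axioms, laws for the two infinite powers, and one least fixed point law for each of ${}^{\sharp}$, ${}^{-\sharp}$ and $\diamond$. No auxiliary operations and no infinitary rules are used.

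We obtain corresponding theorems for Choueka's and Wojciechowski's expressions on ordinal words, and for expressions of finite rank. Our axioms are finite in number except for one scheme, a form of Ramsey's theorem, and we prove that this scheme cannot be replaced by finitely many identities.
\end{abstract}

\section{Introduction}

Scattered words include finite words, $\omega$-words, bi-infinite words and words of any countable ordinal length. Kleene's theorem has been extended to them in stages. Choueka \cite{Choueka} treated ordinals below $\omega^\omega$ by allowing the power $X^\omega$ to be nested. Wojciechowski \cite{Woj} reached longer ordinals by adding the ordinal iteration $X^\sharp$. Bruy\`ere and Carton \cite{BC} covered all countable scattered orders by adding the reverse operations $X^{-\omega},X^{-\sharp}$ and a binary iteration $X\diamond Y$. The resulting \emph{rational} languages are closed under complement \cite{RC}, coincide with the languages definable in monadic second-order logic \cite{BBCR}, and continue to be studied \cite{Braipson}.

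For finite words, Kleene's theorem is accompanied by Kozen's theorem \cite{Kozen} that every valid identity between regular terms follows from the axioms of Kleene algebra. We solve the corresponding axiomatisation problem for scattered words. Definition \ref{def.ska} introduces \emph{scattered Kleene algebras}, and for terms $t,t'$ over an alphabet $\Sigma$ we prove the following.

\begin{itemize}
\item $\lb t\rb=\lb t'\rb$ holds if and only if $t=t'$ holds in every scattered Kleene algebra. Thus the rational languages over $\Sigma$ form the free scattered Kleene algebra on $\Sigma$.
\item If the only infinite operations in $t,t'$ are ${}^\omega$, or ${}^\omega$ and ${}^\sharp$, or ${}^\omega$ and ${}^{-\omega}$, then the axioms for the other infinite operations are not needed.
\item The one infinite family among the axioms cannot be replaced by any finite set of valid identities.
\end{itemize}

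Wagner \cite{Wagner} axiomatised the $\omega$-regular languages; see also Cranch, Laurence and Struth \cite{CLS}. In that setting infinite powers cannot be nested, and nothing can follow one. Bloom and Choffrut \cite{BCh} and Bloom and \'Esik \cite{BE1,BE2} axiomatised nested infinite powers of single words, without union or star. The closest result on languages is that of Hazard and Kuperberg \cite{HK}, who gave a complete cyclic proof system for expressions with nested ${}^\omega$. Its proofs are graphs subject to a global validity condition, and it does not treat ${}^{-\omega}$, ${}^{\pm\sharp}$ or $\diamond$. We know of no earlier complete algebraic axiomatisation even for Choueka's expressions.

\subsection{Layers and finite congruences}

Our method comes from the completeness proofs of Laurence and Struth \cite{LS} for pomset languages. They work one layer at a time, treating the terms of lower layers as letters so that Kozen's theorem applies to the current layer. To handle their exchange law, they also name the classes of a finite congruence by terms, and use finite sums of these terms as invariants in the induction axiom.

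Their layers are given by the depth of a pomset, which is bounded on each rational language. The analogous measure for us is the nesting depth of limits, and it is unbounded already on $\sigma^\sharp$. We therefore take as layers the $\GJ$-classes of the finite congruence. The main work is to show that each layer can be closed under limits using only the given operations, and that the resulting terms are provably small enough. The usual coinduction law for infinite powers is of no help here: $y\le xy$ does not imply $y\le x^\omega$, as $x=\sigma$ and $y=\sigma^\omega\sigma$ show.

Several ingredients have other sources. Terms for the classes of a monoid, and laws indexed by finite semigroups, go back to Conway \cite{Conway} and Krob \cite{Krob}; Kapp\'e \cite{Kappe} uses such terms to reprove Kozen's theorem. The algebraic treatment of infinite powers is due to Wilke \cite{Wilke}, and its extension to linear orders, including the use of Green's relations, is found in \cite{RC,CCP}. \'Esik and Iv\'an \cite{EI} describe scattered languages by least fixed points.

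\subsection{Organisation of the paper}

Section \ref{sec.defs} gives the axioms and their first consequences. Section \ref{sec.gradings} introduces gradings and summarises the proof. Sections \ref{sec.types} and \ref{sec.layers} show that auxiliary marks can be eliminated from a grading, and Section \ref{sec.cert} constructs a marked grading for each term. The main theorems are in Section \ref{sec.main}, and Section \ref{sec.concl} concludes.

\section{Scattered words and scattered Kleene algebras}\label{sec.defs}

\begin{defn}[words and rational operations]
A \emph{word} over a finite alphabet $\Sigma$ is a countable scattered linear order labelled by $\Sigma$, taken up to isomorphism. We write $W(\Sigma)$ for the set of words and $\varepsilon$ for the empty word. Words can be concatenated along any countable scattered order.

For $X\subseteq W(\Sigma)$, the languages $X^*$, $X^\omega$, $X^{-\omega}$, $X^\sharp$, $X^{-\sharp}$ consist of the products of members of $X$ indexed, respectively, by a finite order, by $\omega$, by the reverse of $\omega$, by a countable ordinal, and by the reverse of a countable ordinal. Empty factors are allowed.

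An \emph{inner cut} of an order $J$ is a partition of $J$ into a non-empty initial and a non-empty final segment. The elements and inner cuts of $J$ together form a linear order in the evident way. The language $X\diamond Y$ consists of the products along this order, for non-empty countable scattered $J$, that have a member of $X$ at each element and a member of $Y$ at each inner cut.

A \emph{term} is built from $\Sigma$ using $0,1,+,\cdot$ and these six operations, and $\lb t\rb$ is the language that $t$ defines.
\end{defn}

We use Hausdorff's theorem in the following form \cite{Rosenstein}: the non-empty countable scattered orders are the least class that contains the one-point order and is closed under sums indexed by $2$, $\omega$ and $-\omega$.

The \emph{mirror image} of a statement is obtained by reversing all products and exchanging $\omega$ with $-\omega$ and $\sharp$ with $-\sharp$. We write $x\le y$ for $x+y=y$.

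\begin{defn}[scattered Kleene algebras]\label{def.ska}
A \emph{Kleene algebra} is an idempotent semiring with an operation ${}^*$ satisfying $1+xx^*\le x^*$, the implication $xy\le y\Rightarrow x^*y\le y$, and their mirror images. A \emph{scattered Kleene algebra} is a Kleene algebra with operations ${}^{\pm\omega},{}^{\pm\sharp},\diamond$ satisfying the following axioms and their mirror images.
\begin{itemize}
\item The \emph{power laws}
\begin{equation}\label{eq.power}
x^\omega\le(x+y)^\omega,\qquad (xy)^\omega=x(yx)^\omega,\qquad 1^\omega=1,\qquad (xx^*)^\omega\le x^\omega .
\end{equation}
\item For each finite semigroup $T$, the \emph{Ramsey law}: if $x_sx_r\le x_{sr}$ for all $s,r\in T$, then
\begin{equation}\label{eq.ramsey}
\Big(\sum_{s\in T}x_s\Big)^\omega\le\sum_{s,e\in T,\ ee=e}x_s\,x_e^\omega .
\end{equation}
\item The \emph{fixed point laws}: $x^\sharp$ is the least $z$ such that
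\begin{equation}\label{eq.sharp}
1+x+zz+z^\omega\le z,
\end{equation}
and $x\diamond y$ is the least $z$ such that
\begin{equation}\label{eq.diamond}
x+zyz+(zy)^\omega+(yz)^{-\omega}\le z.
\end{equation}
\end{itemize}
Each fixed point law abbreviates one inequality and one implication.
\end{defn}

\begin{prop}[soundness]\label{prop.sound}
The subsets of $W(\Sigma)$ form a scattered Kleene algebra.
\end{prop}

\begin{proof}
The Kleene axioms and the power laws follow by regrouping products. For (\ref{eq.ramsey}), let $u_l\in x_{s_l}$ for $l<\omega$. By Ramsey's theorem, the sequence $(s_l)$ can be cut into finite groups such that all groups after the first have the same idempotent product. Group the words $u_l$ in the same way.

The language $X^\sharp$ satisfies (\ref{eq.sharp}), and it is contained in every solution by ordinal induction. For (\ref{eq.diamond}), let $J$ be a sum of non-empty orders indexed by $2$, $\omega$ or $-\omega$. Its inner cuts are those of the summands, together with one cut between each two consecutive summands. Hence $X\diamond Y$ satisfies (\ref{eq.diamond}), and it is contained in every solution by Hausdorff's theorem.
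\end{proof}

We use two results of Kozen \cite{Kozen}. First, an inclusion between the finite-word languages of regular terms holds as an inequality in every Kleene algebra. Second, the square matrices over a Kleene algebra form a Kleene algebra, in which the entries of $N^*$ are given by regular terms for the paths of $N$, and $bN\le b$ implies $bN^*\le b$ for row vectors $b$.

\subsection{Consequences of the axioms}

From now on $K$ is a fixed scattered Kleene algebra. The mirror image of each result below also holds, with the mirror image of its proof.

\begin{lem}\label{lem.basic}
The following hold in $K$.
\begin{enumerate}
\item[(a)] $x^\omega=xx^\omega=x^*x^\omega$, $\ 0^\omega=0$ and $x^\omega\le(xx)^\omega$.
\item[(b)] If $f=(x_0+\dots+x_k)^*$, then $(x_0+\dots+x_k)^\omega\le fx_0^\omega+\sum_{l\ge1}f(x_lf)^\omega$.
\item[(c)] If $y=\sum_l y_l$ and $zyz\le z$, then $(zy)^\omega\le\sum_l(zy_l)^\omega$.
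\item[(d)] If $x+ff+f^\omega\le f$, then $x^\sharp\le1+f$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The second power law with $y=1$ gives $x^\omega=xx^\omega$, and the next two equations follow. Apply (\ref{eq.ramsey}) to the two-element group, assigning $xx(xx)^*$ to its identity and $x(xx)^*$ to its other element. This gives $x^\omega\le x^*(xx)^\omega$. The second power law with $y=x$ gives $x(xx)^\omega=(xx)^\omega$, so $x^*(xx)^\omega\le(xx)^\omega$.

(b) Apply (\ref{eq.ramsey}) to $\{0,\dots,k\}$ under maximum, assigning $x_0x_0^*$ to $0$ and $fx_lf$ to each $l\ge1$. Then use $(x_0x_0^*)^\omega\le x_0^\omega$ and $(fx_lf)^\omega=f(x_lf)^\omega$.

(c) Apply (b) with $x_0=0$ and $x_l=zy_l$. Here $f=(zy)^*$ satisfies $fz\le z$, so $f(zy_lf)^\omega=(fzy_l)^\omega\le(zy_l)^\omega$.

(d) By (b), $(1+f)^\omega\le f^*+f^*(ff^*)^\omega\le 1+f$. So $1+f$ satisfies (\ref{eq.sharp}).
\end{proof}

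It is convenient to view ${}^\sharp$ and ${}^{-\sharp}$ as one-sided forms of $\diamond$. For non-empty $D\subseteq\{+,-\}$, define
\[
x\diamond_Dy=\begin{cases}x(yx)^\sharp& D=\{+\},\\ (xy)^{-\sharp}x& D=\{-\},\\ x\diamond y& D=\{+,-\}.\end{cases}
\]

\begin{lem}\label{lem.least}
$x\diamond_Dy$ is the least $z$ such that $x+zyz\le z$, $\ (zy)^\omega\le z$ if $+\in D$, and $(yz)^{-\omega}\le z$ if $-\in D$.
\end{lem}

\begin{proof}
It suffices to treat $D=\{+\}$. Put $f=(yx)^\sharp$ and $z=xf$. Then $x\le z$, $\ zyz=xf(yx)f\le z$ and $(zy)^\omega=x(fyx)^\omega\le z$. If $z'$ also satisfies the conditions, then Lemma \ref{lem.basic}(d) applied to $yz'$ gives $f\le1+yz'$. Hence $z\le x+xyz'\le z'$.
\end{proof}

Lemma \ref{lem.ends} reduces $x\diamond_Dy$ to its part that has both a first and a last factor.

\begin{lem}\label{lem.ends}
Let $z=x\diamond_Dy$ and $n=x+xyx+xyzyx$. Let $\rho=1+(yn)^\omega$ if $+\in D$ and $\rho=1$ otherwise, and let $\lambda=1+(ny)^{-\omega}$ if $-\in D$ and $\lambda=1$ otherwise. Then $nyn\le n$ and $z\le\lambda n\rho$.
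\end{lem}

\begin{proof}
We have $n\le z$, $\ n\le x(1+yz)$ and $\rho\le1+yz$. So $n\rho\le x(1+yz)$, and symmetrically $\lambda n\le(1+zy)x$. Put $f=\rho y\lambda$. Then
\[
nyn\le nfn\le x(y+yzy)x\le n.
\]
From $\rho\le1+yn\rho$ and $\lambda\le1+\lambda ny$ we get $f\le y+fny+ynf$, and therefore $nfn\le nyn$.

We check that $z'=\lambda n\rho$ satisfies the conditions of Lemma \ref{lem.least}. Clearly $x\le z'$, and $z'yz'=\lambda(nfn)\rho\le z'$. If $+\in D$, then
\[
(z'y)^\omega=\lambda(nf)^\omega\le\lambda(nfnf)^\omega\le\lambda(nynf)^\omega=\lambda ny(nfny)^\omega\le\lambda(ny)^\omega\le z'.
\]
The condition for $-\in D$ is the mirror image.
\end{proof}

\section{Finite congruences and gradings}\label{sec.gradings}

\begin{defn}[congruences]
A \emph{congruence} on $W(\Gamma)$ is an equivalence relation of finite index that is compatible with products indexed by $2$, $\omega$ and $-\omega$. We identify it with its quotient map $h:W(\Gamma)\to S$.
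\end{defn}

The quotient $S$ is a finite monoid with operations $h(u)^{\pm\omega}=h(u^{\pm\omega})$. They satisfy $(sr)^\omega=s(rs)^\omega$ and $(s^k)^\omega=s^\omega$ for $k\ge1$, and the mirror images of these laws.

Write $s\le_\GJ r$ if $s\in SrS$, and let $\GJ,\GR,\GL$ be Green's equivalences. We recall these facts about finite monoids \cite{Pin}.
\begin{itemize}
\item $sr\mathrel{\GJ}s$ implies $sr\mathrel{\GR}s$, and $sr\mathrel{\GJ}r$ implies $sr\mathrel{\GL}r$.
\item Within a $\GJ$-class, every $\GR$-class meets every $\GL$-class. These intersections all have the same size, and those containing an idempotent are groups.
\item Two $\GJ$-equivalent idempotents can be written as $ab$ and $ba$.
\end{itemize}

For a $\GJ$-class $J$, let $L^+(J)$ be the $\GL$-class of $e^\omega$ if some idempotent $e\in J$ has $e^\omega\in J$, and let $L^+(J)=\emptyset$ otherwise. The mirror image of this definition gives $R^-(J)$, which is an $\GR$-class or empty. The next lemma is known in substance \cite{RC,CCP}; it shows in particular that the choice of $e$ is immaterial.

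\begin{lem}\label{lem.green}
Suppose that $L^+(J)\ne\emptyset$.
\begin{enumerate}
\item[(a)] An element of $J$ is determined by its $\GR$-class and its $\GL$-class. In particular, if $\pi$ and $\pi r\pi$ lie in $J$, then $\pi r\pi=\pi$.
\item[(b)] For every idempotent $g\in J$, the element $g^\omega$ is the unique member of $L^+(J)$ that is $\GR$-equivalent to $g$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e,e^\omega\in J$ with $e$ idempotent. Since $e^\omega=ee^\omega$, we have $e=e^\omega c$ for some $c$. If $s$ is in the group containing $e$, then $e$ is a power of $s$. So $s^\omega=e^\omega$, and $s=se^\omega c=e^\omega c=e$. This group is therefore trivial, which proves (a).

For (b), write $e=ab$ and $g=ba$. Then $g^\omega=be^\omega$ and $e^\omega=ag^\omega$, so $g^\omega\mathrel{\GL}e^\omega$. Since $g^\omega=gg^\omega$, also $g^\omega\mathrel{\GR}g$.
\end{proof}

We now fix a value in $K$ for each letter of $\Sigma$, and use a term also to denote its value.

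\begin{defn}[gradings]
Let $\Gamma$ be a finite alphabet whose letters have values in $K$. A \emph{grading} $B$ on $\Gamma$ consists of a congruence $\kappa:W(\Gamma)\to M$, a set of \emph{live} elements of $M$, and an element $B_m\in K$ for each live $m$. We require that $1$ be live, that $p$ and $q$ be live whenever $pq$ is, and that
\begin{gather*}
1\le B_1,\qquad \gamma\le B_{\kappa(\gamma)}\ \ (\gamma\in\Gamma),\qquad B_pB_q\le B_{pq},\\
B_k^{\omega}\le B_{k^{\omega}},\qquad B_k^{-\omega}\le B_{k^{-\omega}}\qquad(k\text{ idempotent}),
\end{gather*}
each inequality being required only when the subscript on its right is live. A word $w$ is live if $\kappa(w)$ is, and then $B(w)$ denotes $B_{\kappa(w)}$.

A grading is \emph{plain} if $\Gamma=\Sigma$, all words are live, $\{\varepsilon\}$ is a class, and $B_1=1$. It is \emph{marked} if $\Gamma=\Sigma\uplus\Delta$, where the letters of $\Delta$, called \emph{marks}, have value $1$. We write $\bar w$ for the word $w$ with its marks erased.
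\end{defn}

A plain grading gives an upper bound for every term.

\begin{lem}\label{lem.upper}
Let $I$ be a plain grading with congruence $h$. For a language $X$, put $I[X]=\sum_{s\in h(X)}I_s$. Then $t\le I[\lb t\rb]$ for every term $t$.
\end{lem}

\begin{proof}
The map $X\mapsto I[X]$ is monotone, and $I[X]\,I[Y]\le I[XY]$. We claim that $I[X]^\omega\le I[X^\omega]$. This is clear if $X=\emptyset$. Otherwise, apply (\ref{eq.ramsey}) to the semigroup $h(XX^*)$. It bounds $I[X]^\omega$ by a sum of elements $I_sI_e^\omega\le I_{se^\omega}$, where $s=h(u)$ and $e=h(v)$ for some $u,v\in XX^*$. Since $uv^\omega\in X^\omega$, the claim follows, as does its mirror image.

Now use induction on $t$. Letters, constants, sums, products and infinite powers are covered by these facts. If $t$ is formed by ${}^*$, ${}^{\pm\sharp}$ or $\diamond$, then $\lb t\rb$ satisfies the inequality defining that operation. By the same facts and the inductive hypothesis, $I[\lb t\rb]$ satisfies it in $K$. Leastness gives $t\le I[\lb t\rb]$.
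\end{proof}

\subsection{Summary of the proof of completeness}

Suppose that $\lb t\rb\subseteq\lb t'\rb$. By Lemma \ref{lem.upper}, it suffices to find a plain grading with $I(u)\le t'$ for all $u\in\lb t'\rb$. A \emph{marked} grading with the corresponding property is easier to obtain, since the marks can record how $u$ is parsed (Proposition \ref{prop.cert}). We then have to remove the marks (Proposition \ref{prop.erase}).

A word has many markings, so $I(u)$ must lie below several elements $B(w)$ at once. If $K$ had meets, we could take their meet. Instead, Section \ref{sec.types} shows that suitable applications of our operations preserve the property of lying below all of them. Section \ref{sec.layers} shows that these applications suffice to construct $I$.

\section{Elements that lie below every marking}\label{sec.types}

In this section and the next, we fix a finite family of marked gradings. We write $B$ for an arbitrary member of the family and $\kappa:W(\Sigma\uplus\Delta)\to M$ for its congruence.

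\begin{defn}[the congruence $h$, and types]
Put $h(u)=h(u')$ if $u,u'$ are both empty or both non-empty and, for each $B$, the set $\{\kappa(w)\mid w\text{ live},\ \bar w=u\}$ equals the corresponding set for $u'$. Let $S$ be the set of classes. For a given $B$, we denote this set by $X_s$, where $s=h(u)$.

An element $x\in K$ \emph{has type} $s$, written $x:s$, if $x\le B_m$ for every $B$ in the family and every $m\in X_s$.
\end{defn}

\begin{lem}\label{lem.X}
The map $h$ is a congruence, and the following hold for each $B$.
\begin{enumerate}
\item[(a)] $X_{sr}$ is the set of live elements of $X_sX_r$.
\item[(b)] If $e\ne1$ is idempotent, then every member of $X_{e^\omega}$ has the form $pk^\omega c$, where $p,k\in X_e$, $\ k$ is idempotent, $k^\omega\in X_{e^\omega}$ and $c\in X_1$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\bar w=uv$, then $w=w_1w_2$ with $\bar w_1=u$ and $\bar w_2=v$. If $\bar w=u_0u_1\cdots$ with every $u_l$ non-empty, then $w=(w_0w_1\cdots)w_\infty$ with $\bar w_l=u_l$, where $w_\infty$ consists of the marks that follow all letters of $\Sigma$. Factors of live words are live. So if we replace each word $u,v,u_l$ by an $h$-equivalent word, we can replace the corresponding factor of $w$ by a marking of the new word in the same $\kappa$-class, and $\kappa(w)$ is unchanged.

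Empty factors can be omitted, and $-\omega$ is symmetric. This proves that $h$ is a congruence, and also proves (a). For (b), take all $u_l$ of class $e$ and apply Ramsey's theorem to the sequence $(\kappa(w_l))$.
\end{proof}

\begin{lem}\label{lem.types}
The elements of type $s$ are closed downwards and under finite sums. Moreover:
\begin{enumerate}
\item[(a)] $1:1$, and $\sigma:h(\sigma)$ for $\sigma\in\Sigma$;
\item[(b)] if $x:s$ and $y:r$, then $xy:sr$;
\item[(c)] if $x:e$ for an idempotent $e\ne1$, then $x^\omega:e^\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion is clear. For (a), we show that $1\le B(w)$ for every live word $w$ of marks. This holds for $\varepsilon$ and for single marks, and it is preserved by binary products. For an $\omega$-product, Ramsey's theorem gives $\kappa(w)=pk^\omega$, where $p$ and the idempotent $k$ are classes of finite products of the factors. So $1=1\cdot1^\omega\le B_pB_k^\omega\le B(w)$. The case of $-\omega$ is symmetric, and Hausdorff's theorem gives $1:1$. Any marking of $\sigma$ consists of $\sigma$ between two words of marks, so $\sigma:h(\sigma)$.

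Part (b) follows from Lemma \ref{lem.X}(a). In (c), let $m=pk^\omega c$ as in Lemma \ref{lem.X}(b). Then $x^\omega=xx^\omega1\le B_pB_k^\omega B_c\le B_m$.
\end{proof}

For finite iteration we treat the given elements as letters and apply Kozen's results.

\begin{lem}\label{lem.star}
Let $x_s:s$ for each $s\in S$. There are elements $\hat x_s:s$ with $x_s\le\hat x_s$ and $\hat x_s\hat x_r\le\hat x_{sr}$ for all $s,r$.
\end{lem}

\begin{proof}
Take a letter $\gamma_s$ for each $s$. Let $F_s$ be the regular language of non-empty finite words $\gamma_{s_1}\cdots\gamma_{s_k}$ with $s_1\cdots s_k=s$. Let $\hat x_s$ be the value of a regular term for $F_s$ under $\gamma_r\mapsto x_r$. The two inequalities follow from Kozen's theorem.

Fix $B$ and $m\in X_s$. Consider the automaton whose states are the live elements of $M$, with a $\gamma_r$-transition from $p$ to $pq$ whenever $q\in X_r$ and $pq$ is live. By Lemma \ref{lem.X}(a), every word of $F_s$ labels a path from $1$ to $m$. Let $N$ be the transition matrix evaluated in $K$. The row vector $b=(B_p)$ satisfies $bN\le b$, and so $bN^*\le b$. Hence $\hat x_s\le N^*(1,m)\le B_1N^*(1,m)\le B_m$.
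\end{proof}

The main result of the section is the analogue for transfinite iteration. The induction axiom admits just one invariant, so the proof has to find markings that can be used uniformly throughout the iteration.

\begin{lem}\label{lem.iter}
Let $\pi\in S\setminus\{1\}$, let $Y=\{r\in S\mid\pi r\pi=\pi\}$, and let $D\subseteq\{+,-\}$ be non-empty. Suppose that for all $r\in Y$,
\[
(\pi r)^\omega=\pi\ \text{ if }+\in D,\qquad (r\pi)^{-\omega}=\pi\ \text{ if }-\in D.
\]
If $x:\pi$ and $y=\sum_{r\in Y}y_r$ with each $y_r:r$, then $x\diamond_Dy:\pi$.
\end{lem}

\begin{proof}
Put $z=x\diamond_Dy$. If $Y=\emptyset$ then $z=x$, so let $Y=\{r_1,\dots,r_d\}$ with $d\ge1$. By symmetry we may assume that $+\in D$. We first show that $xyzyx:\pi$. Fix $B$ and $m\in X_\pi$; we must prove that $xyzyx\le B_m$.

\emph{Choosing a $\GJ$-class of $M$.} Call $a\in X_\pi$ a \emph{core} of $a'\in X_\pi$ if $a'=paq$ for some $p\in X_s$ and $q\in X_{s'}$ with $s\pi=\pi=\pi s'$. This relation is reflexive and transitive. Choose a core $m_0$ of $m$ that is $\le_\GJ$-maximal among the cores of $m$, and let $J$ be its $\GJ$-class. Then every core of $m_0$ lies in $J$. We claim that
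\begin{equation}\label{eq.core}
\text{every core of }m_0\text{ has the form }a'c\text{ with }a'\in X_\pi\cap L^+(J)\text{ and }c\in X_1.
\end{equation}

Let $a$ be such a core. Since $\pi=(\pi r_1)^\omega$, Lemma \ref{lem.X} gives $a=pk^\omega c$ with $p,k\in X_{\pi r_1}$, where $k$ is idempotent and $k=k_1k_2$ with $k_1\in X_\pi$ and $k_2\in X_{r_1}$. The factorisation $a=p\,k_1\,(k_2k^\omega c)$ shows that $k_1$ is a core of $a$, so $k_1\in J$. Hence the whole chain
\[
a\le_\GJ pk^\omega\le_\GJ k^\omega\le_\GJ k\le_\GJ k_1
\]
lies in $J$. Thus $k^\omega\in L^+(J)$, and $a'=pk^\omega$ is as claimed. Note that $a'$ is again a core of $m_0$.

Since $\pi=\pi r_1\pi\cdots r_d\pi$, we can write
\begin{equation}\label{eq.m0}
m_0=a_0j_1a_1\cdots j_da_d\qquad\text{with }a_l\in X_\pi\text{ and }j_l\in X_{r_l}.
\end{equation}
Each $a_l$ is a core of $m_0$. There are now two cases.

\emph{The case $D=\{+,-\}$.} Apply (\ref{eq.core}) and then its mirror image to each $a_l$. This gives $a_l=c'_li_lc_l$ with $c_l',c_l\in X_1$ and $i_l\in X_\pi\cap R^-(J)$, where $c_l'i_l\in L^+(J)$ and hence $i_l\in L^+(J)$. By Lemma \ref{lem.green}(a), all the $i_l$ are the same element $i$.

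Replace $j_l$ by $c_{l-1}j_lc'_l\in X_{r_l}$. Then $ij_li$ is a factor of $m_0$, so it lies in $J$ and equals $i$. Lemma \ref{lem.green}(b) and its mirror image give $(ij_l)^\omega=i=(j_li)^{-\omega}$.

Now $x\le B_i$ and $y_{r_l}\le B_{j_l}$, so $B_iyB_i\le B_i$. By Lemma \ref{lem.basic}(c),
\[
(B_iy)^\omega\le\sum_lB_{ij_l}^\omega\le B_i,
\]
and symmetrically $(yB_i)^{-\omega}\le B_i$. Therefore $z\le B_i$. As $i$ is a core of $m$, we have $m=piq$ with $pi,iq\in X_\pi$. Hence
\[
xyzyx\le\sum_{l,l'}B_{pi}B_{j_l}B_iB_{j_{l'}}B_{iq}\le B_m.
\]

\emph{The case $D=\{+\}$.} Write $a_l=a'_lc_l$ as in (\ref{eq.core}), and put $b_l=c_{l-1}j_la'_l\in X_{r_l\pi}$. Both $b_l$ and $a'_{l-1}b_l$ are factors of $m_0$ that end in $a'_l$, so they lie in $L^+(J)$. Any $a\in L^+(J)$ is $\GL$-equivalent to $a'_{l-1}$, so $ab_l\in L^+(J)$, and Lemma \ref{lem.green}(a) gives $ab_l=a$. In particular $b_lb_{l'}=b_l$, and then $b_l^\omega=b_l$ by Lemma \ref{lem.green}(b).

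Put $f=\sum_lB_{b_l}$. Then $yx\le f$ and $ff\le f$. The Ramsey law for the semigroup $\{1,\dots,d\}$ with product $l\cdot l'=l$ gives $f^\omega\le f$. So $(yx)^\sharp\le1+f$ by Lemma \ref{lem.basic}(d).

Write $m=pm_0q$ as in the definition of a core. By (\ref{eq.m0}), $m_0=a'_0b_1\cdots b_dc_d=a'_0c_d$. Put $p'=pa'_0$ and $q_l=b_lc_dq$. Then $p'b_l=p'$ and $m=p'q_l$ for all $l$, with $p'\in X_\pi$ and $q_l\in X_{r_l\pi}$. Hence
\[
xyzyx\le x(yx)^\sharp yx\le B_{p'}(1+f)\sum_lB_{q_l}\le B_m.
\]

\emph{Conclusion.} We have shown that $xyzyx:\pi$. In the notation of Lemma \ref{lem.ends}, it follows that $n:\pi$. By Lemmas \ref{lem.basic}(c) and \ref{lem.types}(c), the element $(ny)^\omega\le\sum_r(ny_r)^\omega$ has type $\pi$. Symmetrically, $(yn)^{-\omega}:\pi$ if $-\in D$, so $\lambda n:\pi$ in both cases. Therefore $\lambda n\rho=\lambda n+\lambda n\,y\,(ny)^\omega$ has type $\pi$, and so does $z\le\lambda n\rho$.
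\end{proof}

\section{Eliminating marks one layer at a time}\label{sec.layers}

We construct a plain grading on $h$ by descending through the $\GJ$-classes of $S$. Within a class, limits that have not yet been incorporated are kept aside and are absorbed one type at a time.

\begin{prop}[elimination of marks]\label{prop.erase}
For every finite family of marked gradings, there is a plain grading $I$ such that $I(\bar w)\le B(w)$ for every $B$ in the family and every word $w$ that is live in $B$.
\end{prop}

\begin{proof}
We need elements $I_s:s$, for $s\in S$, that satisfy the inequalities of a grading, with $I_1=1$. List the $\GJ$-classes so that each comes after all those above it. The first is $\{1\}$, for which we put $I_1=1$.

Let $J$ be a later class, let $U$ be the union of its predecessors, and put $V=U\cup J$. Suppose that $I_s:s$ is defined for $s\in U$, and that every required inequality whose right-hand subscript lies in $U$ holds. We extend this to $V$.

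Write $L^+$ and $R^-$ for $L^+(J)$ and $R^-(J)$. If both are non-empty, let $\zeta$ be their unique common element.

\emph{Products and limits from earlier layers.} For $s\in J$, let $x_s$ be the sum of the letters of class $s$, the elements $I_g^{\omega}$ for idempotents $g\in U$ with $g^{\omega}=s$, and the elements $I_g^{-\omega}$ for idempotents $g\in U$ with $g^{-\omega}=s$. Put $x_s=I_s$ for $s\in U$, and $x_s=0$ outside $V$. Each $x_s$ has type $s$ by Lemma \ref{lem.types}. Using Lemma \ref{lem.star}, put $A_s=\hat x_s$ for $s\in J$ and $A_s=I_s$ for $s\in U$.

The family $A$ satisfies every required inequality whose right-hand subscript lies in $V$, except possibly those for the powers of idempotents of $J$.

\emph{The invariant.} We will enlarge the elements $A_s$ for $s\in J$, while maintaining a set $Q\subseteq L^+\cup R^-$ and elements $P_\pi:\pi$ for $\pi\in Q$, with the following properties.
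\begin{enumerate}
\item[(i)] $A_s:s$ for $s\in V$, and $A_sA_r\le A_{sr}$ whenever $sr\in V$.
\item[(ii)] If $L^+\ne\emptyset$, then for each idempotent $g\in J$,
\begin{equation}\label{eq.inv}
A_g^\omega\le A_{g^\omega}+\sum_{\pi\in Q}\ \sum_{p\pi q=g^\omega}A_pP_\pi A_q .
\end{equation}
The mirror image holds if $R^-\ne\emptyset$.
\item[(iii)] If $\zeta$ exists and $Q\ne\emptyset$, then $\zeta\in Q$.
\end{enumerate}
Initially $Q=L^+\cup R^-$, and $P_\pi$ is the sum of the $A_g^{\omega}$ with $g^{\omega}=\pi$ and the $A_g^{-\omega}$ with $g^{-\omega}=\pi$, over idempotents $g\in J$. Once $Q$ is empty we can put $I_s=A_s$ for $s\in J$. So it suffices to show how to remove one element from $Q$.

\emph{Removing an element.} Choose $\pi\in Q$, taking $\pi=\zeta$ only if $Q=\{\zeta\}$. Let $D$ contain $+$ if $\pi\in L^+$ and contain $-$ if $\pi\in R^-$. Put
\[
Y=\{r\mid\pi r\pi=\pi\},\qquad y=\sum_{r\in Y}A_r,\qquad z=P_\pi\diamond_Dy .
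\]
For $r\in Y$, the element $\pi r$ is an idempotent that is $\GR$-equivalent to $\pi$. So $(\pi r)^\omega=\pi$ if $+\in D$, by Lemma \ref{lem.green}(b), and the mirror image holds if $-\in D$. Lemma \ref{lem.iter} gives $z:\pi$. Define $Q'=Q\setminus\{\pi\}$ and
\[
A'_s=A_s+\sum_{p\pi q=s}A_pzA_q\qquad(s\in V).
\]
The sum is empty for $s\in U$.

We put $P'=P$ on $Q'$, with one exception when $\zeta$ exists and $\pi\ne\zeta$. In that case, if $\pi\in R^-$ we add $(zy)^\omega$ to $P_\zeta$, and if $\pi\in L^+$ we add $(yz)^{-\omega}$. The added element has type $\zeta$. Indeed, in the first case $(zy)^\omega\le\sum_{r\in Y}(zA_r)^\omega$ by Lemma \ref{lem.basic}(c), and $(\pi r)^\omega=\zeta$ by Lemma \ref{lem.green}(b). The second case is symmetric. Property (iii) is preserved by the choice of $\pi$.

We verify (i). Clearly $A'_s:s$. By Lemma \ref{lem.green}(a) or its mirror image,
\begin{equation}\label{eq.Y}
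p\pi r\pi q\in V\quad\text{implies}\quad r\in Y.
\end{equation}
So if $(p\pi q)(p'\pi q')\in V$, then this product equals $p\pi q'$, and
\[
(A_pzA_q)(A_{p'}zA_{q'})\le A_p\,zyz\,A_{q'}\le A_pzA_{q'}.
\]
The other products are covered by property (i) for $A$.

We verify (ii) for $\omega$, the mirror image being symmetric. Suppose that $L^+\ne\emptyset$ and let $g\in J$ be idempotent. Let $\Theta$ be the right side of (\ref{eq.inv}) for $A',P',Q'$, and put $f=(A'_g)^*$. By (i) and $gg^\omega=g^\omega$, we have $f\le1+A'_g$ and $f\Theta\le\Theta$. By Lemma \ref{lem.basic}(b), it is enough to prove that
\[
A_g^\omega\le\Theta,\qquad\text{and}\qquad(A_pzA_qf)^\omega\le\Theta\ \text{ whenever }p\pi q=g.
\]
The first inequality follows from the old instance of (\ref{eq.inv}), because $P_\pi\le z\le A'_\pi$.

For the second, apply (\ref{eq.Y}) to the products $gg$ and $ggg$. It shows that $qp$ and $qgp$ lie in $Y$, and that $qp'$ and $q'p$ lie in $Y$ whenever $p'\pi q'=g$. Hence $A_qfA_p\le y+yzy$, and so
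\[
(A_pzA_qf)^\omega=A_p(zA_qfA_p)^\omega\le A_p(zy)^\omega .
\]
Note that $p\pi$ lies in $J$ and is $\GR$-equivalent to $g$. There are two possibilities.
\begin{itemize}
\item If $\pi\in L^+$, then $p\pi\in L^+$, so $p\pi=g^\omega$. Also $(zy)^\omega\le z$. Thus $A_p(zy)^\omega\le A'_{g^\omega}\le\Theta$.
\item If $\pi\notin L^+$, then $\pi\in R^-$ and $\zeta\in Q'$. From $\zeta\mathrel{\GR}\pi$ we get $p\zeta\mathrel{\GR}p\pi\mathrel{\GR}g$. So $p\zeta\in L^+$ and $p\zeta=g^\omega$. Thus $A_p(zy)^\omega\le A'_pP'_\zeta A'_1\le\Theta$.
\end{itemize}
This establishes the invariant for $A',P',Q'$ and completes the proof.
\end{proof}

\section{Every term is certified by a marked grading}\label{sec.cert}

\begin{defn}[certificates]
A marked grading $B$ \emph{certifies} a term $t$ if every $u\in\lb t\rb$ equals $\bar w$ for some live $w$ with $B(w)\le t$.
\end{defn}

We construct certificates by induction on $t$, treating its immediate subterms as letters $\xi,\eta$. Lemma \ref{lem.top} deals with a single operation applied to these letters.

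\begin{lem}\label{lem.top}
Let $\theta$ be one of $\xi+\eta$, $\xi\eta$, $\xi^*$, $\xi^{\pm\omega}$, $\xi^{\pm\sharp}$, $\xi\diamond\eta$, and give $\xi,\eta$ any values $x,y\in K$. There is a grading $C$ on $\{\xi,\eta\}$ in which every $v\in\lb\theta\rb$ is live and satisfies $C(v)\le\theta$.
\end{lem}

\begin{proof}
In each case $\{\varepsilon\}$ is a live class with value $1$, and the words that are not live form one class. We list the other live classes with their values, omitting mirror images.
\begin{itemize}
\item For $\xi+\eta$ and $\xi\eta$, take $\{\xi\}$, $\{\eta\}$ and $\{\xi\eta\}$, with values $x$, $y$ and $xy$.
\item For $\xi^*$ and $\xi^\omega$, take the non-empty finite powers of $\xi$, with value $xx^*$, and $\{\xi^\omega\}$, with value $x^\omega$.
\item For $\xi^\sharp$, take the non-empty well-ordered words over $\{\xi\}$, with value $x^\sharp$.
\end{itemize}
These partitions are congruences, and the required inequalities follow directly from the Kleene axioms, (\ref{eq.power}) and (\ref{eq.sharp}).

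For $\xi\diamond\eta$, put $Z=\lb\xi\diamond\eta\rb$ and $z=x\diamond y$. Take the classes
\[
Z,\qquad \eta Z,\qquad Z\eta,\qquad\{\eta\}\cup\eta Z\eta,
\]
with values $z$, $yz$, $zy$ and $y+yzy$. Together they contain exactly the non-empty factors of words of $Z$. The class of such a factor records whether it has a first letter $\eta$ and whether it has a last letter $\eta$. A product of non-empty live words indexed by $2$, $\omega$ or $-\omega$ is live exactly when, at each junction, precisely one of the two adjacent words supplies an $\eta$. So this is a congruence.

The inequalities for products follow from $zyz\le z$. The non-trivial live idempotents are $Z\eta$ and $\eta Z$, whose $\omega$-powers are the classes $Z$ and $\eta Z$. Accordingly $(zy)^\omega\le z$ and $(yz)^\omega=y(zy)^\omega\le yz$. The inequalities for $-\omega$ are symmetric.
\end{proof}

\begin{prop}\label{prop.cert}
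Every term is certified by a marked grading.
\end{prop}

\begin{proof}
We use induction on $t$. For $0$ and $1$, take no marks, and let $\{\varepsilon\}$ be the only live class, with value $1$. For a letter $\sigma$, add the live class $\{\sigma\}$ with value $\sigma$.

Otherwise $t$ is obtained from some $\theta$ of Lemma \ref{lem.top} by substituting terms $t_\xi,t_\eta$ for $\xi,\eta$; if $\theta$ is unary, take $t_\eta=t_\xi$. Let $C$ be the grading of that lemma for the values $t_\xi,t_\eta$. Apply Proposition \ref{prop.erase} to certificates for $t_\xi$ and $t_\eta$. This gives a plain grading $I$, with congruence $h$, such that for $\chi\in\{\xi,\eta\}$ the set
\[
L_\chi=\{u\in W(\Sigma)\mid I(u)\le t_\chi\}
\]
contains $\lb t_\chi\rb$. Each $L_\chi$ is a union of $h$-classes.

\emph{The live words.} The marks are four brackets $\langle_\chi$ and $\rangle_\chi$. A \emph{block} is a word $\langle_\chi u\rangle_\chi$ with $u\in L_\chi$. A \emph{parse} is a product of blocks, and its \emph{index} is the word over $\{\xi,\eta\}$ formed by their subscripts. A \emph{head} is $\varepsilon$ or a word $u\rangle_\chi$, and a \emph{tail} is $\varepsilon$ or a word $\langle_\chi u$, for arbitrary $u\in W(\Sigma)$.

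A word is live if it belongs to $W(\Sigma)$, or if it contains a bracket and has the form $\alpha\tau\beta$, where $\alpha$ is a head, $\beta$ is a tail, and $\tau$ is a parse whose index is live in $C$. This form is unique: $\alpha$ is non-empty exactly when the word has a first bracket and that bracket is closing, and symmetrically for $\beta$. Factors of live words are live.

\emph{The congruence.} The class of $u\in W(\Sigma)$ is $h(u)$. The class of $\alpha\tau\beta$ records the $C$-class of the index of $\tau$. It also records, for each of $\alpha$ and $\beta$, whether it is empty and, if not, the subscript of its bracket and the $h$-class of its erasure. The words that are not live form one class. Products of live words behave as follows, together with the mirror images of these rules.
\begin{itemize}
\item Products of words in $W(\Sigma)$ lie in $W(\Sigma)$.
\item For non-empty $u\in W(\Sigma)$, the word $u\cdot\alpha\tau\beta$ is live exactly when $\alpha\ne\varepsilon$. Its head is then $u\alpha$.
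\item The word $\alpha\tau\beta\cdot\alpha'\tau'\beta'$ is live exactly when $\beta\alpha'$ is empty or a block, and the parse $\tau\beta\alpha'\tau'$ has a live index.
\item An $\omega$-product in which only finitely many factors contain brackets reduces to the preceding cases. Any other $\omega$-product can be grouped into finite products containing brackets. It is live exactly when these are live words $\alpha_l\tau_l\beta_l$, each $\beta_l\alpha_{l+1}$ is empty or a block, and the parse $\tau_0\beta_0\alpha_1\tau_1\cdots$ has a live index. Its head is then $\alpha_0$ and its tail is empty.
\end{itemize}
In each case the class of the product depends only on the classes of the factors. So we have a congruence.

\emph{The values.} Put $B(u)=I(u)$ for $u\in W(\Sigma)$. If the parse $\tau$ has index $v$, put
\[
B(\alpha\tau\beta)=I(\bar\alpha)\,C(v)\,I(\bar\beta).
\]
Since $I(\varepsilon)=1$, each bracket receives a value that is at least $1$. If $\beta\alpha'$ is a block with subscript $\chi$ in a live word, then
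\begin{equation}\label{eq.block}
I(\bar\beta)\,I(\bar\alpha')\le I(\bar\beta\bar\alpha')\le t_\chi\le C(\chi).
\end{equation}
The inequalities for products follow from (\ref{eq.block}) and those for $I$ and $C$.

The inequalities for powers of classes within $W(\Sigma)$ are inherited from $I$. Suppose instead that $w=\alpha\tau\beta$ has an idempotent class and that $w^\omega$ is live. Let $v$ be the index of $\tau$, and let $v'$ be the index of $\beta\alpha$, which is empty or one letter. Then $vv'v$ and $v$ have the same $C$-class, so the class of $vv'$ is idempotent. Using (\ref{eq.block}) if $v'\ne\varepsilon$, we obtain
\[
B(w)^\omega=I(\bar\alpha)\big(C(v)I(\bar\beta)I(\bar\alpha)\big)^\omega\le I(\bar\alpha)\,C(vv')^\omega\le I(\bar\alpha)\,C\big((vv')^\omega\big)=B(w^\omega).
\]
The mirror image holds too, so $B$ is a grading.

Finally, by the definition of the operations, every word of $\lb t\rb$ is the erasure of a parse $\tau$ with index $v\in\lb\theta\rb$. This parse is live, and $B(\tau)\le C(v)\le t$.
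\end{proof}

\section{The main theorems}\label{sec.main}

We can now prove completeness.

\begin{thm}[completeness for scattered words]\label{thm.main}
Let $t,t'$ be terms over $\Sigma$. Then $\lb t\rb\subseteq\lb t'\rb$ if and only if $t\le t'$ holds in every scattered Kleene algebra. Hence the rational languages over $\Sigma$ form the free scattered Kleene algebra on $\Sigma$.
\end{thm}

\begin{proof}
One direction is Proposition \ref{prop.sound}. For the other, fix any scattered Kleene algebra $K$ and any values for the letters. By Propositions \ref{prop.cert} and \ref{prop.erase}, there is a plain grading $I$ with $I(u)\le t'$ for all $u\in\lb t'\rb$. If $\lb t\rb\subseteq\lb t'\rb$, then Lemma \ref{lem.upper} gives $t\le I[\lb t\rb]\le t'$.
\end{proof}

The same proof can be carried out within three smaller signatures. The first two are those of Choueka and Wojciechowski.

\begin{thm}[completeness for fragments]\label{thm.frag}
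Let $F$ be $\{{}^\omega\}$, $\{{}^\omega,{}^\sharp\}$ or $\{{}^\omega,{}^{-\omega}\}$, and let $t,t'$ use only the Kleene operations and those in $F$. If $\lb t\rb\subseteq\lb t'\rb$, then $t\le t'$ follows from the axioms that mention only these operations.
\end{thm}

\begin{proof}
If ${}^{-\omega}\notin F$, let all words be well-ordered, delete every clause about $-\omega$, and put $R^-(J)=\emptyset$ for all $J$. Only $D=\{+\}$ then occurs, and the proof uses no infinite operations other than ${}^\omega$ and ${}^\sharp$.

If ${}^\sharp\notin F$, we must also avoid the removal step of Proposition \ref{prop.erase}. Let $N$ bound the nesting depth of infinite powers in $t$ and $t'$. For $u\ne\varepsilon$, let $d^+(u)$ be the greatest $k\le N+1$ such that the ordinal $\omega^k$ embeds in $u$. Define $d^-(u)$ symmetrically.

The ordinal $\omega^k$ embeds in a finite or $(-\omega)$-indexed sum exactly when it embeds in a summand. For $k\ge1$, it embeds in an $\omega$-indexed sum exactly when it embeds in a summand or $\omega^{k-1}$ embeds in infinitely many summands. So $d^+$ and $d^-$ define a congruence with $\{\varepsilon\}$ as a separate class. Call a word \emph{shallow} if it is empty or both values are at most $N$. All words defined by subterms of $t$ and $t'$ are shallow, and so are factors and finite products of shallow words.

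Refine $h$ in Section \ref{sec.types} by this congruence; the proofs there remain valid. The functions $d^\pm$ are now constant on $\GJ$-classes. For shallow $u\ne\varepsilon$ we have $d^+(u^\omega)=d^+(u)+1$, and symmetrically for $d^-$. So $L^+(J)=R^-(J)=\emptyset$ for every class $J\ne\{1\}$ of shallow words. Run the construction of Proposition \ref{prop.erase} on the shallow classes only. Then $Q$ is always empty, and we obtain a grading $I$ whose live words are the shallow ones.

In Proposition \ref{prop.cert}, now require also that all bracket-free factors of a live word be shallow. That proof, and the proof of Lemma \ref{lem.upper} for the subterms of $t$, then use $I$ only on shallow words.
\end{proof}

Our last theorem shows that infinitely many of the Ramsey laws are needed.

\begin{thm}[no finite set of identities replaces the Ramsey laws]\label{thm.nfb}
Let $E$ be a finite set of valid identities. Then $E$, together with all the axioms other than the Ramsey laws, fails to imply some valid identity $x^\omega=(x^p)^\omega$.
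\end{thm}

\begin{proof}
By Theorem \ref{thm.main} and compactness, there is a prime $p$ such that $E$ follows from the other axioms and the Ramsey laws for semigroups with fewer than $p$ elements. We give a model of these in which $x^\omega\ne(x^p)^\omega$.

Take the Kleene algebra of subsets of the additive monoid $\mathbb N\cup\{\infty\}$, in which $\infty$ is absorbing. Let $X^\omega=X^{-\omega}$ be the least set that includes $X^*$ if $0\in X$, and contains $\infty$ if $X\not\subseteq p\mathbb N$. This operation is monotone, so ${}^{\pm\sharp}$ and $\diamond$ can be defined as the required least fixed points.

The first, third and fourth power laws are immediate. For the second, put $Z=XY=YX$; we need $XZ^\omega=Z^\omega$. This is clear if $Z=\emptyset$. Otherwise $X\{\infty\}=\{\infty\}$, and if $0\in Z$ then $0\in X\subseteq Z$, so $XZ^*=Z^*$.

Now let $X_sX_r\subseteq X_{sr}$ for $s,r$ in a semigroup with fewer than $p$ elements, and put $Z=\bigcup_sX_s$. Each $s$ has an idempotent power $e=s^k$ with $1\le k<p$. If $0\in X_s$, then $0\in X_e^\omega$ and $Z^*=Z\subseteq ZX_e^\omega$. If $X_s$ contains some $m\notin p\mathbb N$, then $km\in X_e\setminus p\mathbb N$, so $\infty\in X_sX_e^\omega$. Thus (\ref{eq.ramsey}) holds, and so does its mirror image, by commutativity.

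For $x=\{1\}$, however, $x^\omega=\{\infty\}$ and $(x^p)^\omega=\emptyset$.
\end{proof}

\section{Conclusions}\label{sec.concl}

We have axiomatised the identities of the rational languages of countable scattered words, and those of the ordinal and finite-rank fragments. Once the laws of the infinite powers are given, each transfinite iteration requires only the statement that it is a least fixed point.

Two questions remain. Theorem \ref{thm.nfb} excludes finitely many identities as a substitute for the Ramsey laws, but we have not determined whether finitely many implications could serve. Also, our proof relies on Hausdorff's theorem, so it does not cover the dense shuffle needed for arbitrary countable words \cite{BE2,CCP}.

\end{document}
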